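\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}

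\title[Nonamenability without invariant measures]{Nonamenability without invariant measures and applications to Borel reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a treeable countable Borel equivalence relation that is nonamenable for a quasi-invariant measure, although each of its Borel subrelations is amenable for each of its $\sigma$-finite invariant measures.
In particular, invariant-measure hyperfiniteness, in the sense of Conley and Miller, is strictly weaker than measure hyperfiniteness.
Every nonamenable countable group has a free Borel action of this kind.

We then show that invariant measures also miss the nonamenability of a classical relation: equivalence of real numbers under M\"obius transformations with rational, or real algebraic, coefficients.
As an application, isomorphism of Archimedean orders on $\Q^2$ is Borel incomparable with the universal treeable equivalence relation.
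\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The standard way to prove that a countable Borel equivalence relation is not hyperfinite is to find inside it a nonamenable probability-measure-preserving (pmp) relation, such as the orbit relation of a free pmp action of $\F_2$.
This article is about whether that method sees everything that measure theory can see.

Following Conley and Miller \cite{CM}, a countable Borel equivalence relation $E$ on $X$ is \emph{measure hyperfinite} if, for every Borel probability measure on $X$, it is hyperfinite on a conull set.
It is \emph{invariant-measure hyperfinite} if this holds for every probability measure that lives on some Borel set $B\subseteq X$ and is $E|_B$-invariant.
The second notion is the one that appears in their results on embeddability versus reducibility.
To our knowledge, the following question, which goes back to that work and to Miller's lecture notes \cite{Miller}, has remained open.

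\begin{question}\label{q:main}
Is every invariant-measure hyperfinite countable Borel equivalence relation measure hyperfinite?
\end{question}

There is some reason to expect a positive answer.
The Maharam extension turns a nonamenable quasi-invariant measure into a nonamenable invariant one, though on a larger space.
Moreover, if the Radon--Nikodym cocycle of a nonamenable relation has countable range, then its kernel is a nonamenable pmp subrelation.

We show that the answer is negative, even if subrelations are allowed.
Call $E$ \emph{hereditarily invariant-measure hyperfinite} if every Borel subrelation $F\subseteq E$ is $\nu$-amenable for every $F$-invariant $\sigma$-finite measure $\nu$.

\begin{theorem}[Theorem~\ref{thm:tree}]\label{intro:tree}
There is a treeable countable Borel equivalence relation that is hereditarily invariant-measure hyperfinite but not measure hyperfinite.
\end{theorem}

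Thus there is a non-measure-hyperfinite relation that receives no countable-to-one Borel homomorphism from any nonamenable pmp relation.
The example is an explicit nonsingular Bernoulli shift of $\F_2$, restricted to a suitable conull set.
In Theorem~\ref{thm:groups} we transfer it to a free Borel action of an arbitrary nonamenable countable group.

Our second example is an action on the circle, and no null set has to be discarded.
Let $\K$ be the field of real algebraic numbers.
By a theorem of Carri\`ere and Ghys \cite{CG}, a countable dense subgroup of $\PSL_2(\R)$ induces a Lebesgue-nonamenable relation on $\PP^1(\R)$.
This fact underlies the nonamenability of Monod's groups of piecewise projective homeomorphisms \cite{Monod}.
For groups with algebraic entries, we show that no invariant measure accounts for it.

\begin{theorem}[Theorem~\ref{thm:mobius}]\label{intro:mobius}
The orbit equivalence relation of $\PGL_2(\K)$ on $\PP^1(\R)$ is hereditarily invariant-measure hyperfinite.
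\end{theorem}

Calderoni, Marker, Motto Ros, and Shani asked for the Borel complexity of isomorphism of Archimedean orders on $\Q^n$ \cite[Question 2.9]{CMMS}.
Poulin \cite{Poulin} proved that this relation is not hyperfinite for $n\geq3$ and not treeable for $n\geq4$.
For $n=2$, non-hyperfiniteness follows from \cite{CG}.
Theorem~\ref{intro:mobius}, together with a nontreeability criterion of Tserunyan and Tucker-Drob \cite{TTD}, gives the following.

\begin{cor}[Corollary~\ref{cor:orders}]
Isomorphism of Archimedean orders on $\Q^2$ is Borel incomparable with the universal treeable countable Borel equivalence relation.
In particular, it is neither treeable nor universal.
\end{cor}

Both theorems are proved in the Maharam extension.
An invariant density for a subrelation lifts to a graph there, and a graph is a null set.
It therefore suffices to exclude \emph{singular} nonamenable measures on the extension (Proposition~\ref{prop:descent}).
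This step parallels the use of solidity of the continuous core to control centralizers in free Araki--Woods factors, see \cite{Houdayer}.
For solid ergodicity of nonsingular actions within a fixed measure class, see \cite{MV}.

After this step the two proofs are independent.
That of Theorem~\ref{intro:tree} is elementary and rests on lossless expansion of small sets.
The idea that lossless expansion restricts the nonamenable measures of an action is due to Greb\'ik and Lutz \cite{GL}.
We obtain the expansion from random finite models, and pass from it to singular measures by a minimax argument modeled on Rainwater's lemma \cite{Rainwater}.
The proof of Theorem~\ref{intro:mobius} follows the Bourgain--Gamburd method \cite{BG,BY,BdS}, and uses the flattening and mixing estimates of Boutonnet, Ioana, and Salehi Golsefidy \cite{BISG}.

\section{Preliminaries}

We refer to \cite{JKL,KM} for the general theory of countable Borel equivalence relations.

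\begin{convention}
Spaces are standard Borel, measures are Borel and $\sigma$-finite, and equivalence relations are countable and Borel.
A \textbf{subrelation} of $E$ is a Borel equivalence relation contained in $E$.
One that is defined only on a Borel subset is extended by equality.
An invariant measure for a subrelation of $E$ is not assumed to be $E$-quasi-invariant.
\end{convention}

\subsection{Amenability}

Let $\nu$ be an $E$-quasi-invariant measure on $X$.
The relation $E$ is \textbf{$\nu$-amenable} if there is a positive unital linear map $L^\infty(E)\to L^\infty(X)$ that is equivariant under the Borel partial bijections with graph in $E$.
Equivalently, there are Borel families of probability vectors $q^n_x$ on $[x]_E$ with $\|q^n_x-q^n_y\|_1\to0$ for a.e.\ $(x,y)\in E$.
We use the following standard facts.

\begin{enumerate}[(A1)]
\item $E$ is $\nu$-amenable if and only if it is hyperfinite on a conull set \cite{CFW}.
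\item Amenability passes to subrelations, to restrictions, and to class-bijective extensions.
\item Amenability is preserved by increasing unions and by finite index extensions.
If $E$ is amenable on each of countably many Borel sets whose saturations cover a conull set, then $E$ is amenable.
\end{enumerate}

\begin{lemma}\label{lem:hom}
If $E$ is hereditarily invariant-measure hyperfinite and there is a countable-to-one Borel homomorphism $\varphi$ from $E'$ to $E$, then $E'$ is hereditarily invariant-measure hyperfinite.
\end{lemma}

\begin{proof}
Let $F\subseteq E'$ preserve $\nu$.
By the Luzin--Novikov theorem, the domain of $E'$ is a countable union of Borel sets $A_i$ on which $\varphi$ is injective.
Then $\varphi$ carries $F|_{A_i}$ isomorphically to a subrelation of $E$ preserving $\varphi_*(\nu|_{A_i})$.
So each $F|_{A_i}$ is amenable, and (A3) applies.
\end{proof}

\subsection{Skew products and the Maharam extension}

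Let $c:E\to\R$ be a Borel cocycle, so $c(x,z)=c(x,y)+c(y,z)$.
The \textbf{skew product} $E_c$ on $X\times\R$ relates $(x,t)$ to $(y,t+c(x,y))$ for $(x,y)\in E$.
If $E_c$ preserves $\mu\times e^t\,dt$, we call it the \textbf{Maharam extension} of $(E,\mu)$.
This means that $\mu$ is quasi-invariant and that $e^{-c(x,y)}$ is the Radon--Nikodym weight of $y$ relative to $x$.

\begin{lemma}\label{lem:skew}
If $\nu$ is $E$-quasi-invariant and $E_c$ is $(\nu\times\Leb)$-amenable, then $E$ is $\nu$-amenable.
\end{lemma}

\begin{proof}
Let $M:L^\infty(X\times\R)\to L^\infty(X)$ be a pointwise weak$^*$ cluster point of the averages over $[-n,n]$.
By dominated convergence, $M$ is unaffected by translating each fiber by a measurable function of the base point.
Hence $M$ is equivariant under the lifts of partial bijections in $E$.
Now compose the pullback $L^\infty(E)\to L^\infty(E_c)$, a witness to the amenability of $E_c$, and $M$.
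\end{proof}

\begin{defn}
An $E$-quasi-invariant measure $\mu$ \textbf{dominates} $E$ if every subrelation $F\subseteq E$ is $\nu$-amenable for every $F$-invariant measure $\nu\perp\mu$.
\end{defn}

\begin{prop}[Descent]\label{prop:descent}
Let $\mu$ be $E$-quasi-invariant and let $c:E\to\R$ be a Borel cocycle.
Suppose that $\mu\times\Leb$ dominates $E_c|_Z$ for some invariant conull Borel set $Z$.
Let $X_0$ be the invariant conull Borel set of all $x$ such that $(x,t)\in Z$ for a.e.\ $t$.
\begin{enumerate}[(a)]
\item The measure $\mu$ dominates $E|_{X_0}$.
\item If $E_c$ is the Maharam extension of $(E,\mu)$, then $E|_{X_0}$ is hereditarily invariant-measure hyperfinite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F\subseteq E|_{X_0}$ preserve a measure $\nu$ on $X_0$.

(a) If $\nu\perp\mu$, then $\nu\times\Leb$ is $F_c$-invariant, concentrated on $Z$, and singular to $\mu\times\Leb$.
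So $F_c$ is amenable for this measure, and Lemma~\ref{lem:skew} applies.

(b) The saturation of a $\mu$-null set is $\mu$-null, so the singular and absolutely continuous parts of $\nu$ live on complementary invariant sets.
By (a) we may assume that $\nu=f\mu$.
Invariance of $\nu$ gives a $\nu$-conull Borel set $A\subseteq\{0<f<\infty\}$ such that
\[
c(x,y)=\log f(y)-\log f(x)\qquad\text{for all }(x,y)\in F|_A.
\]
Thus, for every $t$, the injection $j_t(x)=(x,t+\log f(x))$ carries $F|_A$ to a subrelation of $E_c$ preserving $(j_t)_*\nu$.
By Fubini's theorem we can choose $t$ so that $(j_t)_*\nu$ is concentrated on $Z$.
This measure lives on the graph of a function, so it is singular to $\mu\times\Leb$.
Hence $F$ is $\nu$-amenable.
\end{proof}

\section{Thick measures for actions of the free group}

In this section we give a condition on an action of $\F_2=\langle a,b\rangle$ under which an invariant measure dominates the orbit relation on a conull set.

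We write $\|\eta\|$ for the mass of a measure $\eta$, and $\eta\wedge\eta'$ for the largest measure below both $\eta$ and $\eta'$.
For finite measures,
\begin{equation}\label{eq:wedge}
\|\eta\wedge\eta'\|=\inf_{0\leq\varphi\leq1}\big(\eta(1-\varphi)+\eta'(\varphi)\big).
\end{equation}
Here $\varphi$ ranges over Borel functions or, on a metrizable space, over continuous functions.

\begin{defn}
For a Borel action of $\F_2$ on $Y$ and a finite measure $\eta$ on $Y$, put
\[
\theta(\eta)=\|\eta\wedge a\eta\|+\|\eta\wedge b\eta\|.
\]
We call $\eta$ \textbf{thick} if $\theta(\eta)>\|\eta\|$.
\end{defn}

The function $\theta$ is continuous in the total variation norm and satisfies $\theta(\eta)\leq2\|\eta\|$.

\subsection{Amenability in the absence of thick measures}

The next lemma is a fractional form of the passage from end selection to amenability, cf.\ \cite{Adams}.

\begin{lemma}\label{lem:thick}
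Let $\nu$ be a quasi-invariant measure for a free Borel action of $\F_2$ on $Y$.
If no finite measure $\eta\ll\nu$ is thick, then the orbit relation is $\nu$-amenable.
\end{lemma}

\begin{proof}
Each orbit is a $4$-regular tree.
Consider measurable functions $w$ from the oriented edges to $[0,1]$ with $w(y,y')+w(y',y)=1$.
Such a $w$ is given by the two functions $w_s(y)=w(y,sy)$, $s\in\{a,b\}$, so these $w$ form a weak$^*$ compact convex subset of $L^\infty(\nu)^2$.
Put $\ell_w(y)=\sum_{y'\sim y}w(y,y')$.
For a probability measure $\eta\ll\nu$, equation \eqref{eq:wedge} gives
\[
\min_w\int\ell_w\,d\eta=\min_w\sum_{s\in\{a,b\}}\big(\eta(w_s)+(s^{-1}\eta)(1-w_s)\big)=\theta(\eta)\leq1.
\]
By the minimax theorem, a single Borel $w$ satisfies $\ell_w\leq1$ on an invariant conull set.

Fix an orbit in this set and a root in it.
For every oriented edge $(y,y')$ we have
\[
w(y,y')=1-\ell_w(y')+\sum_{y''\sim y',\ y''\neq y}w(y',y'').
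\]
Hence there is a random geodesic from the root which traverses each outward edge $(y,y')$ with probability $w(y,y')$ and stops at $y$ with probability $1-\ell_w(y)$.
Its destination is a vertex or an end.
For every oriented edge $(y,y')$, outward or not, the destination lies on the side of $y'$ with probability $w(y,y')$.
So the law of the destination does not depend on the root.

Let $q^n_y$ be the expected empirical distribution of the first $n$ positions of the geodesic rooted at $y$, where a stopped geodesic stays put.
For adjacent roots $y,y'$ and a common destination, one sequence of positions is the shift of the other.
Thus $\|q^n_y-q^n_{y'}\|_1\leq2/n$.
These vectors are Borel in $y$, so they witness amenability.
\end{proof}

\subsection{Discarding the singular thick measures}

Let $\F_2$ act continuously on a locally compact Polish space $Y$, preserving a Radon measure $m$.

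\begin{defn}
The action has \textbf{lossless expansion} if for every compact $K\subseteq Y$ and every $\e>0$ there is $M$ such that
\begin{equation}\label{eq:lossless}
\theta(\eta)\leq(1+\e)\|\eta\|+\|\eta\wedge Mm\|
\end{equation}
for all measures $\eta\ll m$ on $K$ with $\|\eta\|\leq1$.
\end{defn}

Informally, a small subset of $K$ spans hardly more edges than it has vertices.
The definition mentions only absolutely continuous measures, but it controls all singular measures at once after one null set is removed.

\begin{theorem}\label{thm:dominate}
If the action has lossless expansion and is free on an $m$-conull set, then $m$ dominates the restriction of the orbit relation to some invariant conull Borel set $Z$.
\end{theorem}

\begin{proof}
Fix $K$, $\e$, and $M$ as in \eqref{eq:lossless}, and let $m_K=m|_K$.
For a continuous $\varphi:K\to[0,1]$, let $\mathcal C=\mathcal C(K,\e,\varphi)$ be the set of probability measures $\eta$ on $K$ with
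\[
\theta(\eta)\geq1+3\e\qquad\text{and}\qquad\eta(1-\varphi)+Mm_K(\varphi)\leq\e.
\]
By \eqref{eq:wedge}, $\theta$ is concave and weak$^*$ upper semicontinuous, so $\mathcal C$ is compact and convex.

\begin{claim}\label{claim:null}
Some $m$-null Borel set has positive measure for every $\eta\in\mathcal C$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume that $\mathcal C$ is nonempty.
Let $\eta=\eta_{\rm ac}+\eta_{\rm s}$ be the Lebesgue decomposition of $\eta\in\mathcal C$ with respect to $m$.
We have $\|\eta_{\rm ac}\wedge Mm\|\leq\e$ by \eqref{eq:wedge}.
Since $m$ is invariant, the decomposition commutes with the action, so
\[
1+3\e\leq\theta(\eta_{\rm ac})+\theta(\eta_{\rm s})\leq(1+\e)\|\eta_{\rm ac}\|+\e+2\|\eta_{\rm s}\|\leq1+2\e+\|\eta_{\rm s}\|.
\]
Hence $\|\eta_{\rm s}\|\geq\e$, and therefore $\|\eta\wedge2^km_K\|\leq1-\e$ for every $k$.
By \eqref{eq:wedge} and the minimax theorem on $\mathcal C$, there are continuous functions $\psi_k:K\to[0,1]$ such that
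\[
\eta(1-\psi_k)+2^km_K(\psi_k)\leq1-\e/2\qquad\text{for all }\eta\in\mathcal C.
\]
Thus $m_K(\psi_k)\leq2^{-k}$, while $\eta(\psi_k)\geq\e/2$ for all $\eta\in\mathcal C$.
The set of points of $K$ at which $\psi_k$ does not tend to $0$ is as required.
\end{proof}

Apply Claim~\ref{claim:null} to every $K$ in a compact exhaustion of $Y$, every rational $\e>0$, and every $\varphi$ in a countable dense subset of $C(K,[0,1])$.
Let $Z$ be the free part of $Y$ minus the saturation of these countably many null sets.

No thick measure $\eta\perp m$ is concentrated on $Z$.
Indeed, by norm continuity of $\theta$, we could replace $\eta$ by its normalized restriction to one of the sets $K$, and then $\theta(\eta)\geq1+3\e$ for some rational $\e>0$.
Since $\eta\wedge Mm_K=0$, equation \eqref{eq:wedge} would place $\eta$ in one of the sets $\mathcal C(K,\e,\varphi)$, contrary to the choice of $Z$.

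Finally, let $\nu\perp m$ be a measure on $Z$.
A weighted sum of the translates of a finite measure equivalent to $\nu$ is a quasi-invariant measure $\nu'\gg\nu$ on $Z$, still singular to $m$.
By Lemma~\ref{lem:thick} and (A1), the orbit relation is hyperfinite on a $\nu'$-conull set, and hence so are its subrelations.
\end{proof}

\section{A nonsingular Bernoulli shift}\label{sec:shift}

We now build an action whose Maharam extension has lossless expansion.
The logarithm of its Radon--Nikodym cocycle is a tree-indexed random walk, as in the nonsingular Bernoulli and Gaussian actions of \cite{VW,AIM}.

\subsection{The construction}

Let $Y$ be the space of functions $h:\F_2\to\R$ with $|h(\gamma s)-h(\gamma)|\leq\frac12$ for all $\gamma\in\F_2$ and $s\in\{a,b\}$.
The group acts by $(\gamma h)(\gamma')=h(\gamma^{-1}\gamma')$.
Let $X$ be the quotient of $Y$ by the addition of constants, identified with the compact set $\{x\in Y:x(1)=0\}$.
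Writing $h=x+t$ identifies $Y$ with $X\times\R$, and
\[
\gamma(x,t)=(\gamma x,\ t+x(\gamma^{-1})).
\]

Let $\mu$ be the probability measure on $X$ under which the increments along the edges of the Cayley tree, directed away from $1$, are independent with density proportional to $e^{u/2}$ on $[-\frac12,\frac12]$.
Let $m=\mu\times e^t\,dt$.
The absolute values of the increments are a.s.\ pairwise distinct, and $\F_2$ acts freely on the edges, so the action on $X$ is free on a conull set.
Let $E$ be the orbit relation on the free part of $X$.

\begin{lemma}\label{lem:nonamenable}
The measure $m$ is invariant, so the action on $Y$ gives the Maharam extension of $(E,\mu)$.
The relation $E$ is not $\mu$-amenable.
\end{lemma}

\begin{proof}
Let $Q$ be a finite subtree containing $1$.
On the admissible configurations, the marginal of $m$ on $\R^Q$ has density
\[
\exp\Big(\sum_{\gamma\in Q}\big(1-\tfrac12\deg_Q\gamma\big)h(\gamma)\Big)
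\]
times a constant depending only on $|Q|$.
This expression does not refer to the root, so $m$ is invariant.

The set $A=\{h:h(1)\leq0\}$ has measure $1$, and all four neighbors of $h$ lie in $A$ when $h(1)\leq-\frac12$.
So the forest induced on $A$ has average degree at least $4e^{-1/2}>2$.
A hyperfinite pmp forest is an increasing union of forests with finite components, and hence has average degree at most $2$.
Thus the orbit relation on $Y$ is not $m$-amenable, and by (A2) the relation $E$ is not $\mu$-amenable.
\end{proof}

\subsection{Finite models and lossless expansion}

For factors of i.i.d.\ on a regular tree, the corresponding bound on small sets is known, see \cite{CHV}.
We adapt the classical first moment count for random regular graphs to graphs whose vertices have heights.

\begin{prop}\label{prop:lossless}
The action of $\F_2$ on $(Y,m)$ has lossless expansion.
\end{prop}

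\begin{proof}
Fix an integer $L\geq1$ and $0<\e<1$.
Put $C=8e^{L+2}$, choose $\delta>0$ with $4eC^2(C\delta)^\e\leq\frac14$, and let $M=2/\delta$.
Let $f\geq0$ be a continuous function of finitely many coordinates that vanishes when $|h(1)|\geq L$ and satisfies $m(f)<2$.
Write $f_s(h)=\min\{f(h),f(s^{-1}h)\}$.
We will show that
\begin{equation}\label{eq:goal}
m(f_a)+m(f_b)\leq(1+\e)m(f)+m(\min\{f,M\}).
\end{equation}
This is \eqref{eq:lossless} for $\eta=fm$.
Both sides are $L^1$-continuous in $f$, and every compact set lies in some $\{|h(1)|<L\}$, so this suffices.

We first discretize.
For even $k$, let $\pi_k(t)=e^t/k$ for $t\in\frac1k\Z$.
Let $\omega_k$ be the probability vector on $\frac1k\Z\cap[-\frac12,\frac12]$ proportional to $e^{u/2}$, so $\omega_k\leq2/k$.
Define $m_k$ like $m$, with root height weighted by $\pi_k$ and increments of law $\omega_k$.
The $m_k$-integrals of the four functions in \eqref{eq:goal} are Riemann sums converging to their $m$-integrals.
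So it is enough to prove \eqref{eq:goal} for a fixed $m_k$ with $m_k(f)<2$.

Choose $R$ so that these four functions depend only on the ball of radius $R$ about $1$, and let $J=\frac1k\Z\cap[-L-R-1,L+R+1]$.
For a large integer $N$ and $t,u\in J$, put
\[
n(t,u)=\lfloor N\pi_k(t)\omega_k(u-t)\rfloor,\qquad n(t)=\sum_{u\in J}n(t,u).
\]
The matrix $n(t,u)$ is symmetric.
For $|t|\leq L+R$ we have $n(t)/N\to\pi_k(t)$ as $N\to\infty$.

Let $V$ be a set with $n(t)$ points of height $t$ for each $t\in J$.
Consider the permutations of $V$ that send exactly $n(t,u)$ points of height $t$ to points of height $u$, for all $t,u$.
They exist by symmetry.
Let $a$ and $b$ act on $V$ on the right by two independent uniformly chosen such permutations.
For $v\in V$, let $h_v(\gamma)$ be the height of $v\gamma$.
Then $h_v\in Y$ and $h_{vs}=s^{-1}h_v$.
Put $m_V=\frac1N\sum_v\delta_{h_v}$.

\begin{claim}\label{claim:local}
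For each of the four functions $g$ in \eqref{eq:goal}, $m_V(g)\to m_k(g)$ in probability as $N\to\infty$.
\end{claim}

\begin{proof}[Proof of Claim]
Pick two independent uniform points of prescribed heights in $[-L,L]$, and reveal their $R$-balls one arrow at a time.
The number of steps is bounded independently of $N$.
Given the past, an unrevealed forward or backward arrow at a point of height $t$ leads to height $u$ with probability $\omega_k(u-t)+o(1)$, and leads to a new point with probability $1-o(1)$.
So the two labeled balls are asymptotically independent, and each has the law given by $m_k$ conditioned on its root height.
Hence the mean of $m_V(g)$ tends to $m_k(g)$ and its variance tends to $0$.
\end{proof}

Let $V_L$ be the set of points of height in $[-L,L]$.
For $A\subseteq V_L$, let $\operatorname{ar}(A)$ be the number of pairs $(v,s)\in A\times\{a,b\}$ with $vs\in A$.

\begin{claim}\label{claim:sparse}
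For large $N$, with probability at least $\frac23$, every $A\subseteq V_L$ with $|A|\leq\delta N$ satisfies $\operatorname{ar}(A)\leq(1+\e)|A|$.
\end{claim}

\begin{proof}[Proof of Claim]
Prescribe the values of one of the permutations on $j$ points of $V_L$, injectively and inside $V_L$.
Suppose that $j(t,u)$ of these arrows go from height $t$ to height $u$, and let $j^+(t)$ and $j^-(u)$ be the row and column sums of this matrix.
First sample the heights of all images, and then the images themselves.
This shows that the prescription has probability
\[
\frac{\prod_{t,u}(n(t,u))_{j(t,u)}}{\prod_t(n(t))_{j^+(t)}\ \prod_u(n(u))_{j^-(u)}},
\]
where $(n)_i$ is the falling factorial.
We have $(n)_i\leq n^i$, and $(n)_i\geq(n/e)^i$ for $i\leq n$.
For large $N$ we also have $n(t)\geq N\pi_k(t)/2$ when $|t|\leq L$.
So each arrow contributes a factor of at most
\[
\frac{e^2\,n(t,u)}{n(t)n(u)}\leq\frac{4e^2\,\omega_k(u-t)}{N\pi_k(u)}\leq\frac CN.
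\]

Note also that $|V_L|\leq2e^LN\leq CN$.
Let $1\leq i\leq\delta N$ and $j=\lceil(1+\e)i\rceil$.
There are at most $(eCN/i)^i$ sets $A$ of size $i$.
For each, there are at most $4^i$ choices of $j$ pairs $(v,s)$, and at most $i^j$ choices of their targets in $A$.
Since $Ci/N\leq1$, the expected number of bad sets of size $i$ is at most
\[
\Big(\frac{4eCN}{i}\Big)^i\Big(\frac{Ci}{N}\Big)^{(1+\e)i}\leq\big(4eC^2(C\delta)^\e\big)^i\leq4^{-i}.
\]
These bounds sum to at most $\frac13$.
\end{proof}

By Claims~\ref{claim:local} and~\ref{claim:sparse}, there is a sequence of outcomes for which the conclusion of Claim~\ref{claim:sparse} holds, $m_V(f)\leq2$, and the four integrals converge.
Let $A_r=\{v:f(h_v)>r\}$.
We always have $\operatorname{ar}(A_r)\leq2|A_r|$, and $|A_r|\leq\delta N$ for $r\geq M$.
Therefore
\begin{align*}
m_V(f_a)+m_V(f_b)=\frac1N\int_0^\infty\operatorname{ar}(A_r)\,dr
&\leq\frac{1+\e}N\int_0^\infty|A_r|\,dr+\frac1N\int_0^M|A_r|\,dr\\
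&=(1+\e)m_V(f)+m_V(\min\{f,M\}).
\end{align*}
Letting $N\to\infty$ and then $k\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:tree}
There is an invariant $\mu$-conull Borel set $X_0\subseteq X$, on which $\F_2$ acts freely, such that $E|_{X_0}$ is hereditarily invariant-measure hyperfinite.
This relation is treeable and is not measure hyperfinite.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lossless} and Theorem~\ref{thm:dominate}, $m$ dominates the orbit relation on an invariant conull set $Z\subseteq Y$, which we may take to lie over the free part of $X$.
Proposition~\ref{prop:descent}(b) provides $X_0$.
The Schreier graph is a treeing of $E|_{X_0}$, and $E|_{X_0}$ is not $\mu$-amenable by Lemma~\ref{lem:nonamenable}.
\end{proof}

\begin{remark}
The increments cannot be taken to be discrete.
If the Radon--Nikodym cocycle of a nonamenable relation takes values in a countable group, then the proof of Lemma~\ref{lem:skew} applies with that group in place of $\R$.
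Together with (A3), it shows that the kernel of the cocycle is a nonamenable pmp subrelation.
\end{remark}

\section{M\"obius transformations with algebraic coefficients}

The goal of this section is Theorem~\ref{intro:mobius}.
We show that a singular nonamenable invariant measure on $G=\PSL_2(\R)$ would produce smooth Markov operators with almost invariant vectors of arbitrarily high frequency, and that such operators do not exist.

Fix a left-invariant Riemannian metric $d$ on $G$, with its Haar measure.
Also view $G$ as a matrix group through the adjoint representation.
Let $P_\delta$ be the normalized indicator function of the $\delta$-ball about $1$, and let $H^{(r)}$ be the $r$-neighborhood of $H\subseteq G$, both in the Hilbert--Schmidt norm.
We write $\check\tau$ for the image of a measure $\tau$ under inversion.
For $z,z'\in\PP^1(\C)$, with the chordal metric, put
\[
W(z,z',r)=\{g\in G:\operatorname{dist}(gz,z')\leq r\}.
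\]
The letter $C$ denotes constants that may change from line to line.

\subsection{Convolution at a single scale}

We use the following special cases of \cite[Lemma 4.1 and Theorem 5.1]{BISG}.

\begin{theorem}[Flattening and mixing \cite{BISG}]\label{thm:BISG}
\leavevmode
\begin{enumerate}[(a)]
\item For all $\alpha,\kappa>0$ there is $\gamma>0$ such that the following holds for every compact $B\subseteq G$ and all sufficiently small $\delta$.
Let $\sigma$ be a symmetric probability measure on $B$ with $\|\sigma*P_\delta\|_2\geq\delta^{-\alpha}$.
Suppose that $(\sigma*\sigma)(H^{(r)})\leq\delta^{-\gamma}r^\kappa$ for all $r\geq\delta$ and all proper closed connected subgroups $H$.
Then $\|\sigma*\sigma*P_\delta\|_2\leq\delta^\gamma\|\sigma*P_\delta\|_2$.
\item For every compact $B\subseteq G$ there are $C,\beta>0$ such that
\[
\|\varphi*\psi\|_2\leq C\|\varphi\|_2\big(\|P_\delta*\psi\|_2+\delta\big)^\beta
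\]
for all $\varphi\in L^2(G)$, all unit vectors $\psi\in L^2(B)$, and all $0<\delta<1$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:scale}
For every $\kappa>0$ and compact $B\subseteq G$ there is $c>0$ such that the following holds for every $C_0$ and all sufficiently small $t>0$.
Let $\tau$ be a measure on $B$ of mass at most $1$ with $\tau(W(z,z',r))\leq C_0r^\kappa$ for all $z,z'$ and all $r\geq t$.
Let $\psi\in L^2(B)$ satisfy
\begin{equation}\label{eq:band}
\|\psi\|_2\leq1,\qquad\|\psi-P_t*\psi\|_2\leq C_0t^{1/4},\qquad\|P_{t^{1/4}}*\psi\|_2\leq C_0t^{1/4}.
\end{equation}
Then $\|\tau*\psi\|_2\leq t^c$.
\end{lemma}

\begin{proof}
Take $\beta$ from Theorem~\ref{thm:BISG}(b), put $\alpha=\beta/16$, take $\gamma$ from part (a), and let $k=\lceil2/\gamma\rceil$.
There is nothing to prove unless $\|\tau\|\geq t^{\gamma/2}$ and $\|\psi\|_2\geq t^{1/8}$.
So we may normalize $\tau$ and $\psi$, at the cost of replacing the bounds by $C_0t^{-\gamma/2}r^\kappa$ and $C_0t^{1/8}$.

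Let $\sigma_0=\check\tau*\tau$ and $\sigma_{i+1}=\sigma_i*\sigma_i$.
For $i\leq k$, the measure $\sigma_i$ is an average of left translates of $\tau$ by elements of a fixed compact set.
Hence $\sigma_i(W(z,z',r))\leq Ct^{-\gamma/2}r^\kappa$ for $r\geq t$.
A proper closed connected subgroup $H<G$ is solvable, so it fixes some $z\in\PP^1(\C)$.
For $r\leq1$, the part of $H^{(r)}$ in a fixed compact set then lies in $W(z,z,Cr)$.
So the subgroup hypothesis of part (a) holds for $\sigma_0,\dots,\sigma_{k-1}$ with $\delta=t$ small.

The norms $\|\sigma_i*P_t\|_2$ start below $t^{-2}$ and never increase.
They drop by a factor $t^\gamma$ for as long as they exceed $t^{-\alpha}$.
Thus $\|\sigma_k*P_t\|_2\leq t^{-\alpha}$, and part (b) with $\delta=t^{1/4}$ gives
\[
\|\sigma_k*\psi\|_2\leq\|\psi-P_t*\psi\|_2+\|(\sigma_k*P_t)*\psi\|_2\leq Ct^{1/8}+Ct^{\beta/16}.
\]
Finally, $\|\tau*\psi\|_2^{2^{k+1}}=\langle\sigma_0*\psi,\psi\rangle^{2^k}\leq\langle\sigma_k*\psi,\psi\rangle$ by the spectral theorem and Jensen's inequality.
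\end{proof}

\subsection{A uniform gap for smooth kernels}

Let $S\subseteq\PSL_2(\K)$ be a finite symmetric set containing $1$, and let $\Gamma=\langle S\rangle$.
A \textbf{kernel} is a family $(p_s)_{s\in S}$ of bounded nonnegative Borel functions on $G$ with $p_{s^{-1}}(sx)=p_s(x)$.
It is \textbf{substochastic} if $\sum_sp_s\leq1$.
The formula
\[
Tf(x)=\sum_{s\in S}p_s(x)f(sx)
\]
defines self-adjoint operators $T$ on $L^2(G)$ and $T_x$ on $\ell^2(\Gamma x)$.
For a substochastic kernel, $\|T\|\leq1$ by the Schur test.

\begin{prop}\label{prop:gap}
For every $S$, every compact $B\subseteq G$, and every $0<\rho<1$, there is $\e_0>0$ with the following property.
Let $(p_s)$ be a substochastic kernel of smooth functions supported in $B$, with $\|T_x\|\leq\rho$ for all $x$.
Then $\limsup_j\langle Tf_j,f_j\rangle\leq1-\e_0$ for every weakly null sequence of real unit vectors $f_j\in L^2(B)$.
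\end{prop}

It is essential that $\e_0$ does not depend on the derivatives of the kernel.
In the proof, the constants $C$ may depend on the kernel, but all exponents depend only on $S$, $B$, and $\rho$.

\begin{proof}
We have $T^nf(x)=\sum_g\tau^n_x(g)f(gx)$, where
\[
\tau^n_x(g)=\sum_{s_n\cdots s_1=g}p_{s_1}(x)\,p_{s_2}(s_1x)\cdots p_{s_n}(s_{n-1}\cdots s_1x).
\]
The measure $\tau^n_x$ has mass at most $1$.
For $n\geq1$, the number $\tau^n_x(g)$ vanishes unless $x,gx\in B$, so $\tau^n_x$ is supported in $BB^{-1}$.
For each left-invariant differential operator $\partial$ of order $l$, acting in $x$,
\begin{equation}\label{eq:derivatives}
\sum_g|\partial\tau^n_x(g)|\leq Cn^l.
\end{equation}
To see this, apply the Leibniz rule and sum over $s_n,\dots,s_1$ in turn.
Each undifferentiated factor contributes at most $1$, and each of the at most $l$ other factors contributes at most $C$.

\begin{claim}\label{claim:cosets}
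For all $x\in G$, $g\in\Gamma$, $n\geq1$, and all amenable $\Lambda\leq\Gamma$, we have $\tau^n_x(g\Lambda)\leq Cn\rho^{n/4}$.
\end{claim}

\begin{proof}[Proof of Claim]
For a unitary representation $\pi$ of $\Gamma$ on $\mathcal H$, define $T^\pi$ on $L^2(G,\mathcal H)$ by $T^\pi\xi(x)=\sum_sp_s(x)\pi(s)^{-1}\xi(sx)$.
For the left regular representation, the change of variables $(y,g)\mapsto(gy,g)$ on $G\times\Gamma$ identifies $T^\pi$ with the direct integral of the operators $T_y$, so its norm is at most $\rho$.
The representation on $\ell^2(\Gamma/\Lambda)$ is weakly contained in the regular one, so the same bound holds for it.
Pairing $(T^\pi)^n(1_B\otimes\delta_{g\Lambda})$ with $1_B\otimes\delta_\Lambda$ gives
\[
\int_G\tau^n_x(g\Lambda)\,dx\leq C\rho^n.
\]
The integrand $u(x)$ is at most $1$, and it is $Cn$-Lipschitz by \eqref{eq:derivatives}.
So $u\geq u(x)/2$ on a ball of radius $u(x)/(Cn)$ about $x$.
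Since $\dim G=3$, we get $u(x)^4\leq Cn^3\rho^n$.
\end{proof}

\begin{claim}\label{claim:liouville}
There is $K_0\geq1$, depending only on $S$, such that if $j\geq1$ and $r\leq e^{-K_0j}$, then each set $S^j\cap W(z,z',r)$ lies in a left coset of a solvable subgroup of $\Gamma$.
\end{claim}

\begin{proof}[Proof of Claim]
The implied constants here depend only on $S$.
Fix $g_0$ in the set, and let $\mathcal U\subseteq\mathrm{SL}_2(\K)$ consist of the lifts of the elements $g_0^{-1}g$ with $g$ in the set.
If $\mathcal U$ has a common eigenvector in $\C^2$, then it generates a solvable group and we are done.

Otherwise $\mathcal U$ generates the algebra $M_2(\C)$, by Burnside's theorem.
Since $1\in\mathcal U$, the spans of $\mathcal U,\mathcal U^2,\dots$ increase strictly until they fill $M_2(\C)$.
So $\mathcal U^3$ contains four linearly independent matrices $u_1,\dots,u_4$.
Let $D\neq0$ be the determinant of the $4\times4$ matrix of their entries.

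Each $u_i$ has norm $e^{O(j)}$ and moves $z$ by at most $e^{O(j)}r$.
If $v$ is a unit vector representing $z$, then the linear functional $u\mapsto\det(uv,v)$ has norm $1$ and has modulus at most $e^{O(j)}r$ at each $u_i$.
Hence $|D|\leq e^{O(j)}r$.
On the other hand, $D$ lies in a fixed number field, and its denominator and all its conjugates are at most $e^{O(j)}$ in size.
Taking the field norm gives $|D|\geq e^{-O(j)}$.
This is a contradiction when $K_0$ is large.
\end{proof}

Let $e^{-n}\leq r\leq e^{-K_0}$ and $j=\lfloor K_0^{-1}\log(1/r)\rfloor$, so $1\leq j\leq n$.
Separating the last $j$ steps and using Claims~\ref{claim:cosets} and~\ref{claim:liouville}, we obtain
\begin{equation}\label{eq:nonconcentration}
\tau^n_x(W(z,z',r))=\sum_g\tau^{n-j}_x(g)\,\tau^j_{gx}(W(gz,z',r))\leq Cj\rho^{j/4}\leq Cr^\kappa,
\end{equation}
where $\kappa=\log(1/\rho)/(8K_0)$.
The bound $Cr^\kappa$ is trivial for larger $r$.
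It also holds for $\check\tau^n_x$, because $g\in BB^{-1}$ and $g^{-1}\in W(z,z',r)$ imply $g\in W(z',z,Cr)$.

We next localize in frequency.
Let $\Delta\geq0$ be the Laplace--Beltrami operator, which commutes with left translations.
For $0<t\leq1$, put
\[
R_t=(1+t\Delta)^{-1},\qquad D_t=R_t-R_t^2=t\Delta(1+t\Delta)^{-2}.
\]
By the spectral theorem, $R_t$ and $D_t$ are contractions, $\nabla R_t$ and $\nabla D_t$ have norm at most $t^{-1/2}$, and $\|D_tu\|_2\leq t^{1/2}\|\nabla u\|_2$.
Since $[R_t,p_s]=-tR_t[\Delta,p_s]R_t$ and $[\Delta,p_s]$ has order one,
\begin{equation}\label{eq:commutator}
\|[T,D_t]\|\leq Ct^{1/2}.
\end{equation}

\begin{claim}\label{claim:decay}
There is $c>0$, depending only on $S,B,\rho$, such that $\|T^nD_t\|\leq t^c$ for all sufficiently small $t$, where $n=\lceil\log(1/t)\rceil$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix a smooth compactly supported $\chi:G\to[0,1]$ equal to $1$ on $B$.
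Let $f\in L^2(G)$ be a unit vector and let $\psi=\chi D_tf$.
We check \eqref{eq:band}, using that left- and right-invariant gradients are comparable on compact sets.

First, $\|\nabla\psi\|_2\leq Ct^{-1/2}$, so $\|\psi-P_t*\psi\|_2\leq Ct^{1/2}$.
Next, a ball of small radius $r$ has volume comparable to $r^3$ and boundary area $O(r^2)$.
So the first derivatives of $\check P_r$ are measures of total variation $O(1/r)$.
For $r=t^{1/4}$ and any unit vector $u$, it follows that
\[
|\langle P_r*\psi,u\rangle|=|\langle f,D_t(\chi\cdot(\check P_r*u))\rangle|\leq Ct^{1/2}/r=Ct^{1/4}.
\]
By \eqref{eq:nonconcentration}, Lemma~\ref{lem:scale} applies on the compact set $BB^{-1}\cup\operatorname{supp}\chi$.
It gives $\|\check\tau^n_x*\psi\|_2\leq t^{c'}$ for all $x$, with $c'=c'(S,B,\rho)>0$.

Put $U_y(x)=\sum_g\tau^n_x(g)\psi(gy)=(\check\tau^n_x*\psi)(y)$.
This is a smooth function of $x$ supported in $B$, and $T^nD_tf(y)=U_y(y)$.
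By the Sobolev inequality in dimension $3$,
\[
|U_y(y)|^2\leq C\|(1+\Delta)U_y\|_2^2\leq C\|(1+\Delta)^2U_y\|_2\,\|U_y\|_2.
\]
By Fubini's theorem, $\int\|U_y\|_2^2\,dy\leq Ct^{2c'}$.
Likewise $\int\|(1+\Delta)^2U_y\|_2^2\,dy\leq Cn^8$, by \eqref{eq:derivatives}.
The Cauchy--Schwarz inequality now gives $\|T^nD_tf\|_2^2\leq Cn^4t^{c'}$, so we may take $c=c'/3$.
\end{proof}

Define $\e_0$ by $1-\e_0=e^{-c/2}$, and let $\Pi$ be the spectral projection of $T$ for $[1-\e_0,1]$.
Claim~\ref{claim:decay} gives $\|\Pi D_t\|\leq e^{cn/2}t^c\leq Ct^{c/2}$.
Together with \eqref{eq:commutator}, this shows that for real unit vectors $f$ and small $t$,
\begin{equation}\label{eq:one_band}
\langle Tf,D_t^2f\rangle\leq(1-\e_0)\|D_tf\|_2^2+C(t^c+t^{1/2}).
\end{equation}

For small $t_0$ we have $6\int_0^{t_0}D_t^2\,\frac{dt}t=w(\Delta)$, where $w(\lambda)=6\int_0^{t_0\lambda}s(1+s)^{-4}\,ds$ increases to $1$ as $\lambda\to\infty$.
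By Rellich's theorem, $(1-w(\Delta))1_B$ is compact, so $\|w(\Delta)f_j-f_j\|_2\to0$.
Integrating \eqref{eq:one_band} against $6\,dt/t$ therefore gives
\[
\limsup_j\langle Tf_j,f_j\rangle\leq1-\e_0+C(t_0^c+t_0^{1/2}).
\]
It remains to let $t_0\to0$.
\end{proof}

\subsection{Invariant measures on the projective line}

We recall two more results.
The first is Kaimanovich's theorem \cite{Kaimanovich}: if a bounded degree pmp graph generates a nonamenable relation, then it has an induced subgraph, on a set of positive measure, whose components have isoperimetric constants bounded away from $0$.

The second is that countable linear groups are exact, or equivalently have property A \cite{GHW}.
For our group $\Gamma$, this means that for each $\e>0$ there are a finite set $Q\subseteq\Gamma$ and nonnegative unit vectors $\xi_g\in\ell^2(Q^{-1}g)$ with $\langle\xi_g,\xi_{sg}\rangle\geq(1+\e)^{-1}$ for all $g\in\Gamma$ and $s\in S$.
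Given a kernel, let $N_Q(y)$ be the norm of the compression of $T_y$ to $\ell^2(Qy)$.
Then
\begin{equation}\label{eq:localization}
\sup_x\|T_x\|\leq(1+\e)\sup_yN_Q(y).
\end{equation}
Indeed, for $0\leq f\in\ell^2(\Gamma x)$ and $h\in\Gamma$, the function $f_h(gx)=f(gx)\xi_g(h)$ is supported in $Qhx$.
These functions satisfy $\sum_h\|f_h\|^2=\|f\|^2$ and $\langle T_xf,f\rangle\leq(1+\e)\sum_h\langle T_xf_h,f_h\rangle$.

\begin{lemma}\label{lem:haar}
Haar measure dominates the orbit relation of $\PSL_2(\K)$ acting on $G$ by left translation.
\end{lemma}

\begin{proof}
Suppose that a subrelation $F$ is nonamenable for a singular invariant measure $\nu$.
By (A3), there are a relatively compact Borel set $A$ of finite measure and a set $S$ as above such that the graph
\[
\mathcal G=\{(x,sx)\in F|_A:s\in S\setminus\{1\}\}
\]
generates a nonamenable relation.
By Kaimanovich's theorem, we may shrink $A$ so that the isoperimetric constants of the components are bounded away from $0$.
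Replace $\nu$ by its normalized restriction to $A$.

For $s\neq1$, let $q_s(x)=1/(2|S|)$ if $(x,sx)\in\mathcal G$, and $q_s(x)=0$ otherwise.
Let $q_1=1_A-\sum_{s\neq1}q_s$.
This kernel is a lazy random walk on $\mathcal G$.
By the discrete Cheeger inequality \cite{Dodziuk}, its operators on the spaces $\ell^2(\Gamma x)$ have norm at most some $\rho_0<1$.
Fix $\rho\in(\rho_0,1)$ and a compact neighborhood $B$ of $\overline A$, and take $\e_0$ from Proposition~\ref{prop:gap}.
Then fix $0<\e<\min\{\e_0/4,\rho-\rho_0\}$, and take $Q$ as in \eqref{eq:localization}.

We now approximate $(q_s)$ by a smooth kernel.
By Luzin's theorem, the functions $q_s$ are continuous on some compact $K\subseteq A$ with $\nu(K)>1-\e$.
The kernel $q'_s=q_s1_{K\cap s^{-1}K}$ is upper semicontinuous, and invariance of $\nu$ gives $\sum_s\nu(q'_s)\geq1-2\e$.
Put
\[
q^i_s(x)=\sup_{y\in G}\big(q'_s(y)-i\,d(x,y)\big).
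\]
Since $d$ is left-invariant, each $(q^i_s)_s$ is a continuous kernel.
It is supported within distance $1/i$ of $K$, and it decreases pointwise to $(q'_s)$ as $i\to\infty$.

The row sums and the functions $N_Q$ of these kernels are continuous and compactly supported.
They decrease to limits bounded by $1$ and $\rho_0$ respectively.
By compactness, for large $i$ they are everywhere at most $1+\e$ and $\rho_0+\e$, and the supports of the $q^i_s$ lie in the interior of $B$.
Fix such an $i$ and let
\[
p_s=(1+\e)^{-1}\,q^i_s*\varphi,
\]
where $\varphi$ is a smooth probability density supported near $1$.
Right translation takes kernels to kernels, and changes neither the maximal row sum nor $\sup_x\|T_x\|$.
So by convexity and \eqref{eq:localization}, $(p_s)$ is a smooth substochastic kernel with $\|T_x\|\leq\rho$ for all $x$.
Let $\nu_s$ be the restriction of $\nu$ to $\{q_s>0\}$.
If the support of $\varphi$ is small enough, then each $p_s$ is supported in $B$ and $\sum_s\nu_s(p_s)\geq1-4\e$.

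Let $(\varphi_j)$ be continuous probability densities whose supports shrink to $1$, and put $f_j=(\nu*\varphi_j)^{1/2}$.
For large $j$ these are unit vectors in $L^2(B)$.
Since $\nu$ is singular, $f_j^2$ eventually has almost all of its mass in a fixed open set of arbitrarily small Haar measure.
Hence $f_j\to0$ weakly.
Since $\nu_s\leq\nu$ and $s\nu_s\leq\nu$, both $f_j(x)^2$ and $f_j(sx)^2$ are at least $(\nu_s*\varphi_j)(x)$.
Therefore
\[
\langle Tf_j,f_j\rangle\geq\sum_s\int p_s\cdot(\nu_s*\varphi_j)\longrightarrow\sum_s\nu_s(p_s)>1-\e_0,
\]
which contradicts Proposition~\ref{prop:gap}.
\end{proof}

\begin{theorem}\label{thm:mobius}
The orbit equivalence relation of $\PGL_2(\K)$ on $\PP^1(\R)$ is hereditarily invariant-measure hyperfinite.
\end{theorem}

\begin{proof}
The subgroup $\PSL_2(\K)$ has index $2$, so by (A3) it suffices to treat its orbit relation.
We may also remove the countable invariant set $\PP^1(\K)$, after which the action is free.
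We remove its preimages from the spaces below as well.

Let $N\cong\R$ be the upper unipotent subgroup, so that $G/N=(\R^2\setminus\{0\})/\pm1$.
A Borel section identifies $G$ with $G/N\times\R$, Haar measure with a product of Lebesgue measures, and the orbit relation on $G$ with a skew product over the orbit relation on $G/N$.
By Lemma~\ref{lem:haar} and Proposition~\ref{prop:descent}(a), with $Z$ the whole space, Lebesgue measure dominates the orbit relation on $G/N$.

The map $\pm v\mapsto([v],2\log|v|)$ identifies $G/N$ with $\PP^1(\R)\times\R$.
The action becomes a skew product, and the invariant Lebesgue measure becomes a multiple of $\Leb\times e^t\,dt$.
So this is the Maharam extension of the relation on $\PP^1(\R)$, and Proposition~\ref{prop:descent}(b) finishes the proof.
\end{proof}

Algebraicity was used only in Claim~\ref{claim:liouville}.
We do not know whether it is necessary.

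\begin{question}
Does Theorem~\ref{thm:mobius} hold for every countable subgroup of $\PGL_2(\R)$?
\end{question}

\section{Applications to Borel reducibility}

We use below that treeability is inherited under Borel reducibility \cite[Proposition 3.3]{JKL}.

\subsection{Free actions of nonamenable groups}

\begin{theorem}\label{thm:groups}
Every nonamenable countable group $\Lambda$ has a free Borel action whose orbit equivalence relation is treeable and hereditarily invariant-measure hyperfinite, but not measure hyperfinite.
\end{theorem}

\begin{proof}
By Kesten's theorem, after passing to a convolution power, $\Lambda$ carries a symmetric probability measure $\lambda$ with $\lambda^{*n}(1)\leq10^{-n}$ for all $n\geq1$.
Let $X_0$, $\mu$, and $E$ be as in Theorem~\ref{thm:tree}.
The absolute values of the increments are i.i.d., so they define a pmp Bernoulli factor of the action of $\F_2$.
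Their common law is nonatomic, so some Borel map $\zeta:[0,\frac12]\to\Lambda$ pushes it to $\lambda$.

Let $\alpha:\F_2\times X_0\to\Lambda$ be the cocycle determined by $\alpha(s^{-1},x)=\zeta(|x(s)|)$ for $s\in\{a,b\}$.
If $\gamma$ has length $n$, then $\alpha(\gamma,\cdot)$ has law $\lambda^{*n}$.
Hence the set
\[
A=\{x\in X_0:\alpha(\gamma,x)\neq1\text{ for all }\gamma\neq1\}
\]
has measure at least $1-\sum_{n\geq1}4\cdot3^{n-1}10^{-n}=\frac37$.
It comes from the Bernoulli factor, which is ergodic, so its saturation is conull.
By (A3), $E|_A$ is not $\mu$-amenable.

On $A\times\Lambda$, relate $(x,l)$ to $(\gamma x,\alpha(\gamma,x)l)$ whenever $\gamma x\in A$.
Each class meets each set $A\times\{l\}$ at most once, so the quotient $\Omega$ is standard Borel.
Right multiplication in the second coordinate induces a Borel action of $\Lambda$ on $\Omega$, which is free because $\F_2$ acts freely on $X_0$.
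The map $x\mapsto[(x,1)]$ identifies $E|_A$ with the restriction of the orbit relation on $\Omega$ to a complete section.
So the two relations are Borel bireducible, and the conclusion follows from Theorem~\ref{thm:tree} and Lemma~\ref{lem:hom}.
\end{proof}

\subsection{Archimedean orders}

Let $E_{\infty T}$ be the universal treeable countable Borel equivalence relation, realized as the free part of the shift of $\F_2$ on $2^{\F_2}$ \cite{JKL}.
It is nonamenable for the invariant product measure.
We use the following result of Tserunyan and Tucker-Drob.

\begin{theorem}[{\cite[Corollary 4.10]{TTD}}]\label{thm:TTD}
Let $E$ be treeable and let $\mu$ be an $E$-quasi-invariant probability measure.
If two $\mu$-amenable subrelations of $E$ have $\mu$-nowhere smooth intersection, then the relation they generate is $\mu$-amenable.
\end{theorem}

\begin{cor}\label{cor:orders}
Let $\cong$ be the isomorphism relation on Archimedean orders on $\Q^2$.
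There is no countable-to-one Borel homomorphism from $E_{\infty T}$ to $\cong$, and $\cong$ is not treeable.
In particular, $\cong$ and $E_{\infty T}$ are Borel incomparable, and $\cong$ is not universal.
\end{cor}

\begin{proof}
By H\"older's theorem, Archimedean orders on $\Q^2$ correspond to injective homomorphisms $\Q^2\to\R$ up to positive scalars, and isomorphism is given by the action of $\mathrm{GL}_2(\Q)$, see \cite{CMMS,Poulin}.
Since $-1\in\mathrm{GL}_2(\Q)$, the relation $\cong$ is Borel bireducible with the orbit relation $E$ of $\PGL_2(\Q)$ on the irrationals.
The first assertion now follows from Theorem~\ref{thm:mobius} and Lemma~\ref{lem:hom}.

For the second, equip the irrationals with the Lebesgue measure class.
Let $F_0$ and $F_\infty$ be the orbit relations of the stabilizers of $0$ and $\infty$ in $\PGL_2(\Q)$.
These groups are solvable, so both relations are amenable.
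Their intersection contains the orbit relation of the maps $x\mapsto qx$, $q\in\Q^\times$.
It is therefore ergodic with null classes, and hence nowhere smooth.
The two stabilizers generate $\PGL_2(\Q)$, so $F_0$ and $F_\infty$ generate $E$, which is nonamenable by \cite{CG}.
By Theorem~\ref{thm:TTD}, $E$ is not treeable.
\end{proof}

\end{document}
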